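\documentclass{amsart}
\usepackage[margin=2.5cm,letterpaper]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Prec}{\mathbf{Prec}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Nec}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\three}{\mathbf 3}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
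\newcommand{\W}{\mathrm W}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Monoidal model categories of enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 18N40, 18D20; Secondary 18N65, 18G35, 55Q15.}

\begin{abstract}
Pavlov and Scholbach asked whether categories enriched in a symmetric monoidal model category~$\V$ can be given a tensor product that makes them a monoidal model category, so that enrichment can be iterated.
We show that no such product exists for simplicial, differential graded, or spectral categories:
under mild hypotheses, its existence forces the mapping spaces of~$\V$ to be $1$-types.
We then show that the obstruction disappears once composition is relaxed in the manner of Segal, whether or not $\V$ is cartesian.
Enriched categories form a full monoidal subcategory of a monoidal semi-model category of precategories with the same homotopy theory.
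If all objects of~$\V$ are cofibrant, this is a monoidal model category and the construction can be iterated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the interaction between the tensor product of enriched categories and their homotopy theory.
Two categories $A$ and~$B$ enriched in a symmetric monoidal category~$\V$ have a tensor product $A\otimes B$, whose objects are pairs and whose morphism objects are
$$(A\otimes B)((a,b),(a',b'))=A(a,a')\otimes B(b,b').$$
If $\V$ is a sufficiently good model category, then so is the category $\Cat(\V)$ of small $\V$-categories, with the Dwyer--Kan equivalences as weak equivalences.
These two structures are usually incompatible.
For example, the category $\two$ with a single arrow is a cofibrant simplicial category, but $\two\otimes\two$ is a strictly commuting square, which is not cofibrant.
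For the same reason, the strict functors between two dg categories do not compute their derived internal hom~\cite{Toen}.

For $\V=\Cat$ there is a remedy.
In the Gray tensor product of $2$-categories the above square commutes only up to isomorphism, and Lack proved that this product gives a monoidal model category~\cite{Lack}.
Pavlov and Scholbach \cite[\S9.2]{PS} ask whether something similar is possible for other~$\V$, either for strictly associative enriched categories or for categories whose composition is governed by an $\mathrm A_\infty$-operad.
They point out that one could then iterate enrichment and obtain higher categories in all dimensions.

Our first main theorem answers this question in the negative.
The standing assumptions on~$\V$ are listed in~\S\ref{sect--enriched}.

\begin{theorem} \label{intro--no} (See Theorems \ref{theo--no} and~\ref{theo--twisted}.)
Suppose that every object of~$\V$ admits a map to the monoidal unit, as happens if $\V$ is pointed or cartesian.
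If some biclosed monoidal structure on $\Cat(\V)$ satisfies the pushout product axiom, then all derived mapping spaces of~$\V$ are $1$-types.
In particular, simplicial categories, dg categories over a nonzero commutative ring, and spectral categories do not form a monoidal model category for any tensor product.

Simplicial $\mathrm A_\infty$-categories likewise admit no Quillen bifunctor that models their cartesian product and has the free $\mathrm A_\infty$-category on one object as its unit.
\end{theorem}

The bound is sharp by Lack's theorem.
In the first part, the monoidal structure is arbitrary: it need not be symmetric, and no relation to the usual tensor product is assumed.

Thus the notion of enriched category has to be enlarged.
A \emph{$\V$-precategory} $X$ has an object $X(x_0,\dots,x_n)\in\V$ for each string of objects, together with inner faces, degeneracies, and maps
$$X(x_0,\dots,x_n)\to X(x_0,\dots,x_p)\otimes X(x_p,\dots,x_n).$$
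Enriched categories are the precategories for which the latter maps are isomorphisms.
Precategories are tensored termwise, which extends the product~$A\otimes B$ above.
Our second main theorem says that this product has the properties asked for.

\begin{theorem} \label{intro--yes} (See Theorems \ref{theo--model} and~\ref{theo--rect}.)
The category $\Prec(\V)$ of $\V$-precategories is a combinatorial symmetric monoidal semi-model category.
Its cofibrant objects are the precategories whose terms are cofibrant.
The inclusion of $\V$-categories is strong symmetric monoidal and induces an equivalence of symmetric monoidal $\infty$-categories.

If all objects of~$\V$ are cofibrant, then $\Prec(\V)$ is a symmetric monoidal model category in which all objects are cofibrant, and it satisfies the standing assumptions again.
\end{theorem}

The first part applies to chain complexes over any commutative ring and to symmetric spectra.
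The second part gives the desired iteration $\Prec^n(\V)$, for example for chain complexes over a field (Corollary~\ref{coro--iterate}).
When $\V$ has noncofibrant objects, we do not know whether the semi-model structure is a model structure.

Both problems have been studied in special cases.
Crans~\cite{Crans} argued that Gray-categories have no well-behaved biclosed monoidal structure, and Bourke and Gurski~\cite{BG} proved that they do not form a monoidal model category.
This is the case of Theorem~\ref{intro--no} in which $\V$ consists of $2$-categories.
The idea of extracting a double cocategory from a hypothetical tensor product is taken from their work, and our use of strict commutativity is modeled on Lewis's theorem about spectra~\cite{Lewis}.

For cartesian~$\V$, precategories are enriched Segal precategories, and their homotopy theory was developed by Pellissier~\cite{Pellissier}, Lurie~\cite{LurieG}, and Simpson~\cite{Simpson}.
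For general~$\V$, the definition goes back to Leinster~\cite{Leinster} in the case of one object and to Bacard~\cite{Bacard} in general.
The templicial objects of Lowen and Mertens~\cite{LM} are a variant in which intermediate vertices are not recorded.
For dg categories over a field, Holstein and Lazarev~\cite{HL} constructed an equivalent monoidal model category of pointed curved coalgebras.
Finally, every presentably symmetric monoidal $\infty$-category has some monoidal model, by Nikolaus and Sagave~\cite{NS} (see also Arakawa~\cite{Arakawa}).
That model is obtained by an abstract construction with presheaves, whereas $\Prec(\V)$ is built from objects of~$\V$ by a formula and contains $\Cat(\V)$ as a full subcategory.

In \S\ref{sect--enriched}, we collect the facts about $\Cat(\V)$ that we need.
In \S\ref{sect--no}, we prove Theorem~\ref{intro--no}.
In \S\ref{sect--prec}, we introduce precategories and their cofibrations.
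In \S\ref{sect--neck}, we turn precategories into enriched categories using the necklaces of Dugger and Spivak~\cite{DS}, and show that this construction respects tensor products and homotopy pushouts.
Theorem~\ref{intro--yes} is deduced in~\S\ref{sect--model}, and \S\ref{sect--appl} contains applications.

\section{Enriched categories}
\label{sect--enriched}

Throughout, $\V$ is a symmetric monoidal model category that is combinatorial, tractable, and h-monoidal in the sense of \cite[\S2]{PS}, whose unit~$I$ is cofibrant, and whose weak equivalences are stable under filtered colimits.
Apart from the condition on the unit, this is the setting of \cite[\S9.2]{PS}.
It implies left properness and the monoid axiom~\cite{BB}.
Examples are simplicial sets, chain complexes, symmetric spectra with the stable model structure, categories, and $2$-categories with the Gray tensor product.

We write $\M_\infty$ for the $\infty$-categorical localization of a category~$\M$ with weak equivalences, and $\Map$ for its mapping spaces.
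The $\V$-category~$\one$ has one object with endomorphisms~$I$.
For $v\in\V$, the $\V$-category $\two_v$ is free on a morphism object~$v$ between two distinct objects.
A $\V$-category or $\V$-functor has a property \emph{locally} if it has it on all morphism objects.
We use the following results.

\begin{enumerate}[(1)]
\item \label{fact--muro}
$\Cat(\V)$ is a combinatorial model category \cite[Theorem~1.1]{Muro}.
Its weak equivalences are the local weak equivalences that are essentially surjective on homotopy categories.
Its cofibrations are generated by $\emptyset\to\one$ and the maps $\two_u\to\two_v$ for generating cofibrations $u\to v$ of~$\V$.
\item \label{fact--strong}
A cofibration with cofibrant source is injective on objects and is locally a cofibration between cofibrant objects.
This is \cite[Proposition~6.3]{PS}, applied to the operad of categories with a fixed set of objects.
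\item \label{fact--sifted}
For $\V$-categories with a fixed set of objects, homotopy colimits of simplicial diagrams are computed on morphism objects.
This is \cite[Proposition~7.9]{PS} for the same operad.
\item \label{fact--haugseng}
$\Cat(\V)_\infty$ is the $\infty$-category of $\V_\infty$-enriched $\infty$-categories of Gepner and Haugseng~\cite{GH}, by \cite[Theorem~5.8]{Haugseng}.
\end{enumerate}
By (\ref{fact--muro}), weak equivalences of $\V$-categories are stable under coproducts, under filtered colimits, and under tensor products of locally cofibrant $\V$-categories.
In particular, coproducts and filtered colimits in $\Cat(\V)$ are homotopy colimits.

A map of simplicial objects of~$\V$ is a \emph{realization equivalence} if it induces an equivalence on colimits in~$\V_\infty$.
Among degreewise cofibrant simplicial objects, realization equivalences are stable under coproducts and under pushouts along degreewise cofibrations.
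They are also stable under degreewise tensor products, since $\Delta^\op$ is sifted.

By a \emph{simplicial $\V$-category} we mean a simplicial object of $\Cat(\V)$ with a constant set of objects.
A \emph{termwise equivalence} is a map that is bijective on objects and locally a realization equivalence.

\begin{lemma} \label{lemm--real}
There is an accessible functor $A\mapsto|A|$ from simplicial $\V$-categories to cofibrant $\V$-categories, and there are natural termwise equivalences
$A\leftarrow QA\to|A|$ with $QA$ degreewise cofibrant.
The object $|A|$ is the colimit of~$A$ in $\Cat(\V)_\infty$.
The functor $|{-}|$ sends termwise equivalences to weak equivalences.
\end{lemma}

\begin{proof}
Let $S$ be the set of objects of~$A$.
Apply the small object argument to the map from the constant diagram $\coprod_S\one$ to~$A$, using those generating projective cofibrations of simplicial objects of $\Cat(\V)$ that come from the maps $\two_u\to\two_v$.
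This gives $QA\to A$, which is the identity on objects and degreewise a local acyclic fibration.
The diagram $QA$ is projectively cofibrant both in $\Cat(\V)$ and in $\V$-categories with objects~$S$.
Put $|A|=\colim QA$ and use~(\ref{fact--sifted}).
The last claim follows by 2-out-of-3.
\end{proof}

\section{Nonexistence of Gray tensor products}
\label{sect--no}

The obstruction is an Eckmann--Hilton argument.
The free $\V$-category on an endomorphism is a cofibrant model for a directed circle with a strictly associative pinch map.
A Quillen bifunctor would produce a torus with two strictly commuting pinch maps, and hence strictly commutative double loop spaces.

Let $u\colon\Cat_\infty\to\Cat(\V)_\infty$ be the change of enrichment along the functor $K\mapsto K\cdot I$ from spaces to~$\V_\infty$; see~(\ref{fact--haugseng}) and \cite[\S5.7]{GH}.
It preserves colimits and sends the point to~$\one$.
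On an ordinary category~$B$ it is represented by the $\V$-category $I[B]$ obtained by replacing each morphism set by the corresponding coproduct of copies of~$I$.

\begin{lemma} \label{lemm--EH}
Let $\boxtimes\colon\Cat(\V)\times\Cat(\V)\to\M$ be a left Quillen bifunctor to a model category, let $Z\in\M$, and put $Y=\Map(\one\boxtimes\one,Z)$.
Then the simply connected cover of every component of~$Y$ is an H-space.
In particular, the Whitehead products $\pi_2\times\pi_2\to\pi_3$ of~$Y$ vanish.
\end{lemma}

\begin{proof}
Let $B(p)$ be the category obtained from the poset~$[p]$ by identifying all objects, that is, the free monoid on $p$ letters.
These categories form a cosimplicial object, and so do the $\V$-categories $C^p=I[B(p)]$.
We have $C^0=\one$.
The map $\one\to C^p$ is a cofibration and has a retraction, both compatible with the cosimplicial operators.
The $p$ consecutive edges of~$[p]$ exhibit $C^p$ as the coproduct of $p$ copies of~$C^1$ under~$\one$.

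Assume that $Z$ is fibrant, choose a simplicial resolution~$Z_\bullet$ with $Z_0=Z$, and fix $z\colon\one\boxtimes\one\to Z$.
By the pushout product axiom, the map
$$\Hom(C^p\boxtimes C^q,Z_\bullet)\to\Hom\bigl(C^p\boxtimes\one\sqcup_{\one\boxtimes\one}\one\boxtimes C^q,\ Z_\bullet\bigr)$$
is a Kan fibration.
Let $T_{p,q}$ be its fiber over the point given by $z$ and the retractions, and put $T=T_{1,1}$.
Since $\boxtimes$ preserves colimits in each variable, the Segal maps $T_{p,q}\to T_{1,q}^p$ and $T_{p,q}\to T_{p,1}^q$ are isomorphisms of simplicial sets.
Thus $T_{\bullet,\bullet}$ is the double nerve of a monoid in simplicial monoids.
By the Eckmann--Hilton argument, $T$ is a commutative simplicial monoid.

Next, consider the functor $F(K,K')=\Map(uK\boxtimes^{\mathbf L}uK',Z)$ of two $\infty$-categories.
It sends colimits in each variable to limits.
Hence $F(K,K')\simeq\Map(K\times K',Y)$ if $K$ and~$K'$ are spaces.
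Moreover, $T_{p,q}$ is the fiber of
$$F(B(p),B(q))\to F(B(p),*)\times_YF(*,B(q)).$$
The groupoid completion $S(p)$ of~$B(p)$ is the cofiber of $\{0,\dots,p\}\to*$, naturally in~$[p]$.
The map $B(p)\to S(p)$ is a localization, hence an epimorphism in $\Cat_\infty$, so $F$ sends it in either variable to a monomorphism of spaces.
Passing to fibers, we obtain a map of bisimplicial spaces
$$G_{p,q}:=\Map_*(S(p)\wedge S(q),Y)\to T_{p,q}$$
that is an inclusion of components for all $p$ and~$q$.
Both sides satisfy the Segal conditions.
Therefore $G_{\bullet,\bullet}$ is equivalent to the double nerve of a simplicial submonoid $G\subset T$.
The diagonal of this double nerve is a commutative simplicial monoid.

For any pointed space~$Y'$, the simplicial space $\Map_*(S(\bullet),Y')$ is the \v Cech nerve of $*\to Y'$, whose realization is the base component of~$Y'$.
Applying this twice shows that the realization of $G_{\bullet,\bullet}$ is the simply connected cover of~$(Y,z)$.
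\end{proof}

\begin{lemma} \label{lemm--whitehead}
If some mapping space of~$\V_\infty$ is not a $1$-type, then $\Map(\one,u(S^2\vee S^2))$ has a nonzero Whitehead product $\pi_2\times\pi_2\to\pi_3$.
\end{lemma}

\begin{proof}
Put $M=\Omega(S^2\vee S^2)$ and let $w\in\pi_2M$ be adjoint to the Whitehead product of the two spheres.
The enriched $\infty$-category $u(S^2\vee S^2)$ has an object with endomorphisms $M\cdot I$.
The loop space of $\Map(\one,u(S^2\vee S^2))$ at this object is the union of the invertible components of $\Map(I,M\cdot I)$.
So we must show that the unit map $M\to\Map(I,M\cdot I)$ does not annihilate~$w$.
Every map $M\to\Map(v,v')$ factors as
$$M\to\Map(I,M\cdot I)\xrightarrow{-\otimes v}\Map(v,M\cdot v)\to\Map(v,v').$$
It is therefore enough to find a map from~$M$ to some mapping space of~$\V_\infty$ that does not annihilate~$w$.
By the Hilton--Milnor theorem, there is a map $M\to\Omega S^3$ that sends $w$ to a generator of $\pi_2\Omega S^3$.
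It remains to find a mapping space with a nonzero element of~$\pi_2$ that extends along $S^2\to\Omega S^3$.

Suppose first that $\pi_k\Map(v,v')\ne0$ for some $k\ge3$ and some base point.
Then $\pi_2$ of the loop space $\Omega^{k-2}\Map(v,v')$ is nonzero.
Any map from~$S^2$ to a loop space extends to $\Omega S^3$.
Moreover, this loop space is the fiber of the evaluation map $\Map(S^{k-2}\cdot v,v')\to\Map(v,v')$, which has a section.
Its homotopy groups therefore inject into those of $\Map(S^{k-2}\cdot v,v')$, and we are done.

Otherwise, all mapping spaces are $2$-types and one of them has $\pi_2\ne0$.
As $\Omega S^3$ is obtained from~$S^2$ by attaching cells of dimension at least~$4$, every element of this group extends.
\end{proof}

\begin{theorem} \label{theo--no}
Let $\boxtimes\colon\Cat(\V)\times\Cat(\V)\to\Cat(\V)$ be a left Quillen bifunctor.
Suppose that one of the following is satisfied:
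\begin{enumerate}[(a)]
\item $\one$ is a retract of $\one\boxtimes\one$ in the homotopy category, or
\item $\boxtimes$ has a unit, and every object of~$\V$ admits a map to~$I$.
\end{enumerate}
Then all derived mapping spaces of~$\V$ are $1$-types.
\end{theorem}

\begin{proof}
In case (a), $\Map(\one,Z)$ is a retract of $\Map(\one\boxtimes\one,Z)$ for every~$Z$.
The claim follows from Lemmas \ref{lemm--EH} and~\ref{lemm--whitehead}.

We show that (b) implies~(a).
Let $U$ be the unit.
Every $\V$-category is an iterated colimit of $\one$ and the $\V$-categories~$\two_v$, and each of these maps to~$\one$.
If $\one\boxtimes\one$ had no objects, then $A\boxtimes B$ would have none for these generators, and hence for all $A$ and~$B$.
This contradicts $\one\boxtimes U\cong\one$.
The same isomorphism shows that $U$ has an object.
Choosing objects of $\one\boxtimes\one$ and~$U$ gives functors $\one\to\one\boxtimes\one\to\one\boxtimes U\cong\one$.
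Their composite is the identity, since $\one$ has no other endofunctor.
\end{proof}

Simplicial sets, chain complexes over a nonzero commutative ring, symmetric spectra, and $2$-categories all satisfy the condition on~$\V$ in~(b), and they have mapping spaces with $\pi_2\ne0$.
This proves the first part of Theorem~\ref{intro--no}.

The Eckmann--Hilton argument does not apply to $\mathrm A_\infty$-categories, but for simplicial sets there is a direct obstruction.
Let $O$ be a nonsymmetric simplicial operad with $O_0$ and $O_2$ nonempty.
An \emph{$O$-twisted category} \cite[\S9.2]{PS} has simplicial sets of morphisms and compositions $o(y_1,\dots,y_m)$ indexed by the simplices $o$ of~$O_m$.
Functors preserve these strictly.
Write $\one_O$, $\two_O$, and~$\three_O$ for the free $O$-twisted categories on an object, on an arrow $0\to1$, and on arrows $0\to1\to2$.
An $O$-twisted category is \emph{cofibrant} if it is a retract of one built by freely adjoining objects and cells $\partial\Delta^k\to\Delta^k$.

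Suppose that $\boxtimes$ is a bifunctor with unit~$\one_O$.
Objects $i$ of~$A$ and $j$ of~$B$ determine an object $ij$ of $A\boxtimes B$, and $\two_O\boxtimes\two_O$ contains four arrows forming a square.
Fix a vertex $\mu\in O_2$.
Composing with~$\mu$ along the two sides of the square gives two vertices of $(\two_O\boxtimes\two_O)(00,11)$.
If $O$ is an $\mathrm A_\infty$-operad and $\boxtimes$ models the cartesian product, they lie in the same component.

\begin{theorem} \label{theo--twisted}
Let $\boxtimes$ be a bifunctor on $O$-twisted simplicial categories that has unit~$\one_O$ and preserves colimits in each variable.
If $\three_O\boxtimes\three_O$ is cofibrant, then the two sides of the square lie in different components of $(\two_O\boxtimes\two_O)(00,11)$.
\end{theorem}

\begin{proof}
Say that a simplex of morphisms \emph{visits} an object~$c$ if it can be written as $o(y_1,\dots,y_m)$ with $c$ among the objects of the string $y_1,\dots,y_m$.
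This property is preserved by functors and by simplicial operators.
In each simplicial degree, a cofibrant $O$-twisted category is a retract of the free one on a graph.
In a free one, a simplex is a composite of a unique string of generators, and the objects that it visits lie on this string.
Hence, if a simplex of a cofibrant $O$-twisted category visits two objects, there is a morphism from one of them to the other.

Put $G=\three_O\boxtimes\three_O$.
A vertex of~$O_0$ gives functors from $\two_O$ and $\three_O$ to~$\one_O$, and hence two projections $G\to\three_O$.
They show that $G$ has no morphisms between $10$ and~$01$, or between $12$ and~$21$, in either direction.
So no simplex of~$G$ visits both objects of one of these pairs.

Let $\delta\colon\two_O\to\three_O$ classify the $\mu$-composite of the two arrows, and let $K$ be the image of $(\two_O\boxtimes\two_O)(00,11)$ under $\delta\boxtimes\delta$.
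The category $\three_O\boxtimes\two_O$ is glued from two copies of $\two_O\boxtimes\two_O$ along~$\two_O$.
It is generated by these copies, whose only common objects are $10$ and~$11$.
Thus every simplex from $00$ to~$21$ in it visits $10$ or~$11$.
Since $\delta\boxtimes\delta=(\id\boxtimes\delta)(\delta\boxtimes\id)$, every simplex of~$K$ visits $10$ or~$12$.
By symmetry, it also visits $01$ or~$21$.
By the previous paragraph, it visits exactly one of $10$ and~$01$.
This splits $K$ into two disjoint simplicial subsets, and each of them contains the image of one side of the square.
\end{proof}

\section{Precategories}
\label{sect--prec}

A \emph{string} in a set~$S$ is a map $\sigma\colon[n]\to S$, and $n$ is its \emph{length}.
For $p\in[n]$, we write $\sigma_{\le p}$ and $\sigma_{\ge p}$ for its restrictions to $\{0,\dots,p\}$ and $\{p,\dots,n\}$.
We call a monotone map of finite nonempty linear orders \emph{active} if it preserves the least and the greatest element.

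\begin{definition}
A \emph{$\V$-precategory} $X$ consists of a set~$S$ of objects, a \emph{term} $X(\sigma)\in\V$ for each string $\sigma\colon[n]\to S$, with $X(\sigma)=I$ if $n=0$, and the following maps:
\begin{enumerate}[(i)]
\item maps $\alpha^*\colon X(\sigma)\to X(\sigma\alpha)$, functorial in the active map $\alpha\colon[m]\to[n]$;
\item \emph{cuts} $c_p\colon X(\sigma)\to X(\sigma_{\le p})\otimes X(\sigma_{\ge p})$ for $p\in[n]$.
\end{enumerate}
We require that the cuts are coassociative, that $c_0$ and $c_n$ are the unit isomorphisms, and that
\begin{equation} \label{eqn--natural}
c_q\circ\alpha^*=(\alpha_{\le q}^*\otimes\alpha_{\ge q}^*)\circ c_{\alpha(q)}
\end{equation}
for $q\in[m]$, where $\alpha_{\le q}$ and $\alpha_{\ge q}$ are the two active maps obtained by restricting~$\alpha$.
A morphism $X\to Y$ is a map~$f$ on objects together with maps $X(\sigma)\to Y(f\sigma)$ that commute with the structure and are identities in length~$0$.
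The resulting category is denoted by $\Prec(\V)$.

The tensor product $X\otimes Y$ has pairs as objects, and its terms are $(X\otimes Y)(\sigma,\tau)=X(\sigma)\otimes Y(\tau)$.
\end{definition}

\begin{example}
The \emph{nerve} of a $\V$-category~$A$ is the precategory
$$NA(x_0,\dots,x_n)=A(x_0,x_1)\otimes\cdots\otimes A(x_{n-1},x_n),$$
in which the maps $\alpha^*$ compose morphisms and insert identities.
The functor $N$ is fully faithful and strong symmetric monoidal.
Its essential image consists of the precategories whose cuts are isomorphisms.
The unit of $\Prec(\V)$ is $N\one$.
\end{example}

\begin{definition}
A morphism $X\to Y$ of precategories is a \emph{termwise cofibration} if it is injective on objects and $X(\sigma)\to Y(\sigma)$ is a cofibration for each string~$\sigma$ of positive length in~$Y$.
Here we put $X(\sigma)=\emptyset$ if $\sigma$ does not come from~$X$.
We call $X$ \emph{cofibrant} if all its terms are cofibrant.
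\end{definition}

\begin{proposition} \label{prop--prec}
\leavevmode
\begin{enumerate}[(i)]
\item \label{item--closed}
$\Prec(\V)$ is locally presentable and closed symmetric monoidal.
The objects of the colimit~$P$ of a diagram~$X^i$ are the colimit of the sets of objects, and
\begin{equation} \label{eqn--colim}
P(\sigma)=\colim_i\coprod_{\tau\mapsto\sigma}X^i(\tau).
\end{equation}
\item \label{item--pp}
Termwise cofibrations are weakly saturated and stable under pushout products.
\item \label{item--gen}
There is a set $\mathcal I$ of termwise cofibrations between cofibrant precategories whose weak saturation contains all termwise cofibrations with cofibrant source.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{item--closed})
Define $P$ by \eqref{eqn--colim}.
For a string of length~$0$ this gives~$I$, because colimits of sets commute with passage to fibers.
Define the structure maps of~$P$ on the summand $X^i(\tau)$ by those of~$X^i$.
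The axioms and the universal property can then be checked on these summands.
Formula \eqref{eqn--colim} shows that $\otimes$ preserves colimits in each variable.

Let $\mathcal G$ be the category of sets~$S$ equipped with an object of~$\V$ for each string of positive length.
Its colimits are also given by \eqref{eqn--colim}.
Let $[n]_v\in\mathcal G$ be the set $[n]$ with $v$ at the identity string and $\emptyset$ elsewhere.
For large regular~$\kappa$, the one-point set (with initial terms) and the objects $[n]_v$ with $v$ $\kappa$-presentable form a strong generator of $\kappa$-presentable objects.
So $\mathcal G$ is locally presentable, and so is the category of set-indexed families in~$\V$, by the same argument.
A precategory is an object of~$\mathcal G$ with countably many maps between families that depend accessibly on it, subject to equations on these maps and on their underlying maps of index sets.
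Hence $\Prec(\V)$ is obtained from~$\mathcal G$ by inserters and equifiers, and is accessible \cite[2.72, 2.76]{AR}.
Being cocomplete, it is locally presentable.
The adjoint functor theorem shows that it is closed.

(\ref{item--pp})
The forgetful functor $\Prec(\V)\to\mathcal G$ preserves colimits.
The termwise cofibrations form the preimage of the weakly saturated class generated by $\emptyset\to *$ and the maps $[n]_u\to[n]_v$, where $u\to v$ is a generating cofibration.
The pushout product of two termwise cofibrations is injective on objects, and by \eqref{eqn--colim} its terms are the pushout products of their terms.

(\ref{item--gen})
Such a preimage is generated by a set~$\mathcal I_0$ \cite[Remark~3.8]{MR}.
Choose an uncountable regular $\kappa$ such that $\Prec(\V)$ is locally $\kappa$-presentable and $\mathcal I_0$ consists of maps between $\kappa$-presentable objects.
Let $\mathcal I$ represent all termwise cofibrations between $\kappa$-presentable cofibrant objects.
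Every cofibrant object is a $\kappa$-filtered colimit of $\kappa$-presentable cofibrant objects \cite[Corollary~5.1]{MRV}.
Thus, when a cell from~$\mathcal I_0$ is attached to a cofibrant object, the attaching map factors through a $\kappa$-presentable cofibrant object, and the attachment is a pushout of a map in~$\mathcal I$.
The claim follows from the small object argument.
\end{proof}

\section{Necklaces}
\label{sect--neck}

Dugger and Spivak~\cite{DS} described the mapping spaces of a simplicial set by necklaces, and Barkan and Steinebrunner~\cite{BS} used them to give a formula for the Segalification of a simplicial space.
We adapt this idea to precategories.
In the absence of diagonals in~$\V$, the main point is to find a Segal replacement that is itself a precategory.

A \emph{necklace} $T=(P,J)$ is a finite nonempty linear order~$P$ with a subset $J$ of \emph{joints} containing both endpoints.
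The intervals between consecutive joints are its \emph{beads}.
A map $f\colon(P',J')\to(P,J)$ is an active map with $f(J')\supset J$.
This is the category of necklaces of~\cite{DS}, in the description of~\cite{LM}.
A necklace whose only joints are its endpoints is a \emph{simplex}.
We identify isomorphic necklaces and write $T\vee T'$ for concatenation.

Let $X$ be a precategory with objects~$S$.
For $x,y\in S$, let $\Nec(x,y)$ be the category of necklaces with a labeling $P\to S$ that starts at~$x$ and ends at~$y$, and of label-preserving maps.
For such a necklace~$T$, let $X(T)$ be the tensor product of the terms of~$X$ at the beads of~$T$; it is~$I$ if $T$ is a point.
A map $f\colon T'\to T$ induces $X(T)\to X(T')$: first cut at the images of the joints of~$T'$, and then apply the restrictions of~$f$ to the beads of~$T'$.
By \eqref{eqn--natural} and coassociativity, this defines a functor $X\colon\Nec(x,y)^\op\to\V$, and $X(T\vee T')\cong X(T)\otimes X(T')$ naturally.

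For a functor $F\colon\mathcal K^\op\to\V$, let $\langle\mathcal K,F\rangle$ be the simplicial object
$$\langle\mathcal K,F\rangle_k=\coprod_{T_0\to\cdots\to T_k}F(T_k).$$
If $F$ has cofibrant values, the colimit of this simplicial object in~$\V_\infty$ is the colimit of~$F$.
A functor $\varphi\colon\mathcal K'\to\mathcal K$ and a transformation $F'\to F\varphi$ induce a map $\langle\mathcal K',F'\rangle\to\langle\mathcal K,F\rangle$, and
\begin{equation} \label{eqn--product}
\langle\mathcal K,F\rangle\otimes\langle\mathcal K',F'\rangle\cong\langle\mathcal K\times\mathcal K',F\otimes F'\rangle.
\end{equation}
We use the following form of cofinality.
If all comma categories $\varphi\downarrow T$ are weakly contractible, for example if $\varphi$ is a left adjoint, then $\colim F\varphi\to\colim F$ is an equivalence in~$\V_\infty$.

A \emph{simplicial precategory} is a simplicial object of $\Prec(\V)$ with a constant set of objects.
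It is called cofibrant if it is so degreewise.
A \emph{termwise equivalence} is a map that is bijective on objects and a realization equivalence on each term.

\begin{definition}
For a precategory~$X$, let $\Omega X$ be the simplicial $\V$-category with the same objects and
$$\Omega X(x,y)=\langle\Nec(x,y),X\rangle.$$
Composition is given by \eqref{eqn--product} and concatenation, and the identities are given by the one-point necklaces.
For a simplicial precategory~$X$, we apply $\Omega$ degreewise and take the diagonal.
In either case we put
$$RX=|\Omega X|\in\Cat(\V).$$
\end{definition}

For a cofibrant simplicial precategory~$X$, write $\bar X(T)$ for the colimit of $X(T)$ in~$\V_\infty$.
It is the tensor product of the corresponding colimits for the beads of~$T$.
By Lemma~\ref{lemm--real}, $RX(x,y)$ is the colimit of~$\bar X$ over $\Nec(x,y)^\op$.
Hence $R$ sends termwise equivalences of cofibrant simplicial precategories to weak equivalences.
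Also, $RX$ is the colimit of $k\mapsto RX_k$ in $\Cat(\V)_\infty$.
By \eqref{eqn--colim}, the functor $\Omega$ preserves coproducts and filtered colimits.

We say that $X$ is \emph{Segal} if its cuts are realization equivalences.

\begin{lemma} \label{lemm--segal}
If $X$ is a cofibrant Segal simplicial precategory, then the inclusion $X(x,y)\to\Omega X(x,y)$ of the necklace $(x,y)$ is a realization equivalence.
In particular, for a degreewise locally cofibrant simplicial $\V$-category~$A$, composition in~$A$ defines a termwise equivalence $\Omega NA\to A$.
\end{lemma}

\begin{proof}
The inclusion of the simplices into $\Nec(x,y)$ has a left adjoint $T\mapsto\Delta[T]$, which forgets the inner joints.
By the Segal condition, the unit induces an equivalence $\bar X(\Delta[T])\to\bar X(T)$.
By cofinality, the colimit of $\bar X(\Delta[-])$ is the colimit of $\bar X$ over the simplices.
Among these, $(x,y)$ is initial.
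For the last claim, note that the composite $A(x,y)\to\Omega NA(x,y)\to A(x,y)$ is the identity.
\end{proof}

\begin{proposition} \label{prop--tensor}
For cofibrant precategories $X$ and~$Y$, there is a natural zigzag of weak equivalences between $R(X\otimes Y)$ and $RX\otimes RY$.
\end{proposition}

\begin{proof}
Projecting the labels gives functors
$$\Nec((x,y),(x',y'))\to\Nec(x,x')\times\Nec(y,y'),$$
and by \eqref{eqn--product} these define a map $\Omega(X\otimes Y)\to\Omega X\otimes\Omega Y$.
The comma category over $(T,T')$ is the category of necklaces mapping to the simplicial set $T\times T'$ from its first to its last vertex.
By \cite[Theorem~5.3]{DS}, its nerve is the corresponding mapping space in the rigidification of $T\times T'$.
This space is contractible, because $T\times T'\to\Delta[T]\times\Delta[T']$ is a Joyal equivalence to the nerve of a poset.
So the map above is a termwise equivalence.
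By Lemma~\ref{lemm--real}, $\Omega X\otimes\Omega Y$ is connected to $RX\otimes RY$ by natural termwise equivalences.
\end{proof}

There is no evident map from $X$ to $N\Omega X$, so we construct a zigzag.
For a string $\sigma\colon[n]\to S$, let $\Nec(\sigma)$ be the category of labeled necklaces $T=(P,J)$ together with an active, label-preserving map $m\colon[n]\to P$, whose values we call \emph{marks}.
Maps are required to preserve the marks.
The marks need not be joints.

\begin{definition}
For a precategory~$X$, let $LX$ be the simplicial precategory with the same objects and terms
$$LX(\sigma)=\langle\Nec(\sigma),X\rangle.$$
The map $\alpha^*$ is induced by $(T,m)\mapsto(T,m\alpha)$.
The cut $c_p$ is induced by the functor that divides $T$ at $m(p)$ into two necklaces $T'$ and~$T''$, together with the map $X(T)\to X(T'\vee T'')\cong X(T')\otimes X(T'')$ and \eqref{eqn--product}.
Let $KX\subset LX$ be defined by the full subcategories in which $T$ is a simplex.
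\end{definition}

If $\sigma$ has length~$0$, then $\Nec(\sigma)$ consists of the one-point necklace, so $LX(\sigma)=I$.
The remaining axioms hold for the functors between the categories $\Nec(\sigma)$, and hence for~$LX$.
Both kinds of functors preserve simplices, so $KX$ is a simplicial precategory as well.
There are natural maps
\begin{equation} \label{eqn--zigzag}
X\longleftarrow KX\longrightarrow LX\longleftarrow N\Omega X.
\end{equation}
The first one is given on the summand of $(T,m)$ by $m^*\colon X(T)\to X(\sigma)$; it commutes with cuts by \eqref{eqn--natural}.
For the last one, write $\sigma=(x_0,\dots,x_n)$.
Concatenation identifies $\prod_i\Nec(x_{i-1},x_i)$ with the full subcategory of $\Nec(\sigma)$ in which all marks are joints, and we use its inclusion.

\begin{proposition} \label{prop--zigzag}
For a cofibrant precategory~$X$, the outer maps in \eqref{eqn--zigzag} are termwise equivalences.
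The functor $R$ sends all three maps to weak equivalences.
\end{proposition}

\begin{proof}
The category defining $KX(\sigma)$ has the initial object $(\sigma,\id)$.
The inclusion defining $N\Omega X(\sigma)\to LX(\sigma)$ has a right adjoint, which adds the marks to the joints.
This proves the first claim, and shows that $LX$ is Segal.

It remains to treat $KX\to LX$.
Fix $x$ and~$y$ and put $\Nec=\Nec(x,y)$.
Let $\mathcal E$ be the category of triples $(U,T,m)$, where $U,T\in\Nec$ and $m$ is an active, label-preserving map from the vertices of~$U$ to those of~$T$ that sends joints to joints.
A morphism is a pair of maps of necklaces that commutes with the maps~$m$.
Write $q$ and~$p$ for the projections to $U$ and~$T$.

The functor $q$ is a Grothendieck fibration.
The pullback of $(U,T,m)$ along $\varphi\colon U'\to U$ is $(U',T',m\varphi)$, where $T'$ is obtained from~$T$ by making the images of the joints of~$U'$ into joints.
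The fiber $\mathcal E_U$ is the product of the categories $\Nec(\sigma)$ over the beads $\sigma$ of~$U$.
Thus $LX(U)=\langle\mathcal E_U,Xp\rangle$, and the map $LX(U)\to LX(U')$ is induced by the pullback functor and the maps $X(T)\to X(T')$.
Since colimits over $\mathcal E^\op$ can be computed fiberwise, we obtain
$$RLX(x,y)\simeq\colim_{\mathcal E^\op}Xp,\qquad RKX(x,y)\simeq\colim_{\mathcal E_0^\op}Xp$$
in~$\V_\infty$, compatibly with the inclusion.
Here $\mathcal E_0\subset\mathcal E$ consists of the triples in which $m$ maps the joints of~$U$ onto those of~$T$.

It suffices to show that $p$ induces equivalences from both colimits to $\colim_{\Nec^\op}X$.
The functor $p\colon\mathcal E\to\Nec$ has a section, namely the inclusion of the fiber over the necklace $(x,y)$.
This section induces an equivalence on colimits by Lemma~\ref{lemm--segal} for~$LX$.
The functor $p\colon\mathcal E_0\to\Nec$ has the section $d(T)=(T,T,\id)$.
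For $(U,T,m)\in\mathcal E_0$, the map $m$ is a map of necklaces, so a morphism $d(U')\to(U,T,m)$ is the same as a map $U'\to U$.
Hence $d$ is left adjoint to~$q$, and it also induces an equivalence on colimits.
\end{proof}

Although $R$ is not a left adjoint, the zigzag forces it to preserve homotopy pushouts.

\begin{proposition} \label{prop--pushout}
Let $X\leftarrow A\to B$ be maps of cofibrant precategories such that $A\to B$ is a termwise cofibration, and let $P$ be their pushout.
Then $RP$ is the pushout of $RX\leftarrow RA\to RB$ in $\Cat(\V)_\infty$.
\end{proposition}

\begin{proof}
In each simplicial degree, apply the small object argument to the span $\Omega X\leftarrow\Omega A\to\Omega B$.
As in Lemma~\ref{lemm--real}, we start from the span of coproducts of copies of~$\one$ and use only cells that do not change the objects.
This gives a span $X'\leftarrow A'\to B'$ of degreewise cofibrant simplicial $\V$-categories, with $A'\to B'$ a degreewise cofibration, and a map from it to the given span that consists of termwise equivalences.
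Let $D$ be its pushout.
Then $D$ has the same objects as~$P$ and maps to $\Omega P$.
It is degreewise a homotopy pushout, so $|D|$ is the pushout of $|X'|\leftarrow|A'|\to|B'|$ in $\Cat(\V)_\infty$.

The maps $KA\to KB$ and $LA\to LB$ are degreewise termwise cofibrations, by their definition and the pushout product axiom.
The same holds for $NA'\to NB'$, by~(\ref{fact--strong}).
Form the pushouts
$$P^K=KX\sqcup_{KA}KB,\qquad P^L=LX\sqcup_{LA}LB,\qquad P^N=NX'\sqcup_{NA'}NB'.$$
Their universal properties give a commutative diagram of cofibrant simplicial precategories
$$\xymatrix{
P\ar@{=}[d]&P^K\ar[l]\ar[r]\ar[d]&P^L\ar[d]&P^N\ar[l]\ar[r]\ar[d]&ND\ar[d]\\
P&KP\ar[l]\ar[r]&LP&N\Omega P\ar[l]\ar@{=}[r]&N\Omega P.}$$
By \eqref{eqn--colim}, the terms of these pushouts are homotopy pushouts of coproducts of terms.
So $P^K\to P$ and $P^N\to P^L$ are termwise equivalences by Proposition~\ref{prop--zigzag}.
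Applying $R$ to the top row therefore gives a morphism $\beta\colon RP\to RND$ in $\Cat(\V)_\infty$.
By the same proposition, $R$ inverts the bottom row.
Hence $\beta$ has a left inverse.

Let $H$ be the pushout of $RX\leftarrow RA\to RB$ in $\Cat(\V)_\infty$, and let $\gamma\colon H\to RP$ be the canonical map.
For $Y\in\{X,A,B\}$, there is a chain of weak equivalences
$$RY\leftarrow RKY\to RLY\leftarrow RNY'\to|Y'|$$
by Proposition~\ref{prop--zigzag} and Lemma~\ref{lemm--segal}.
These chains form a chain of spans, which maps to
$$RP\leftarrow RP^K\to RP^L\leftarrow RP^N\to|D|.$$
The last map here factors through the weak equivalence $RND\to|D|$.
Thus $\beta\gamma$ is equivalent to the canonical map from the pushout of $|X'|\leftarrow|A'|\to|B'|$ to~$|D|$, which is an equivalence.
So $\beta$ also has a right inverse.
Therefore $\beta$ is an equivalence, and so is~$\gamma$.
\end{proof}

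\section{The monoidal model structure and rectification}
\label{sect--model}

We use semi-model categories as in Batanin and White~\cite{BW}: the factorization and lifting axioms that involve acyclic cofibrations are required only for maps with cofibrant source.
If all objects are cofibrant, a semi-model category is a model category.
We call a semi-model category \emph{symmetric monoidal} if it is closed symmetric monoidal with cofibrant unit and the pushout product axiom holds for cofibrations with cofibrant source.

We need the following version of Smith's theorem \cite[Theorem~B]{BW}.
Suppose that a locally presentable category has a set~$\mathcal I$ of maps with $\mathcal I$-cofibrant sources and a class~$\W$ of maps such that:
\begin{enumerate}[(S1)]
\item $\W$ is accessible, is closed under retracts, and satisfies 2-out-of-3;
\item maps with the right lifting property with respect to~$\mathcal I$ lie in~$\W$;
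\item $\mathcal I$-cofibrations in~$\W$ with cofibrant source are stable under pushouts along maps to cofibrant objects, and under transfinite composition.
\end{enumerate}
Then $\mathcal I$ and~$\W$ are the generating cofibrations and the weak equivalences of a combinatorial semi-model structure.

\begin{theorem} \label{theo--model}
The category $\Prec(\V)$ has a combinatorial symmetric monoidal semi-model structure with the following properties.
\begin{enumerate}[(i)]
\item Its cofibrant objects are the cofibrant precategories, and its cofibrations with cofibrant source are the termwise cofibrations with cofibrant source.
\item A map $f$ of cofibrant objects is a weak equivalence if and only if $Rf$ is a Dwyer--Kan equivalence.
\item If all objects of~$\V$ are cofibrant, it is a model structure in which all objects are cofibrant, and it satisfies the assumptions of~\S\ref{sect--enriched}.
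\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mathcal I$ from Proposition~\ref{prop--prec}.
The description of cofibrations in (i) follows from that proposition.
Call a map a \emph{trivial fibration} if it has the right lifting property with respect to~$\mathcal I$.
The small object argument gives an accessible functor $X\mapsto X^c$ to cofibrant objects and a natural trivial fibration $X^c\to X$.
Let $\W$ be the class of maps $f$ such that $R(f^c)$ is a weak equivalence.
It is the preimage of the weak equivalences of a combinatorial model category under an accessible functor, so (S1) holds.

Let $E$ be the nerve of the $\V$-category with two objects and all morphism objects equal to~$I$.
The map $N\one\sqcup N\one\to E$ is a termwise cofibration, and $R$ sends $E\to N\one$ to a weak equivalence by Lemma~\ref{lemm--segal}.
For cofibrant~$Z$, we get a factorization
$$Z\sqcup Z\to Z\otimes E\to Z.$$
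The first map is a termwise cofibration, and $R$ sends the second one to a weak equivalence by Proposition~\ref{prop--tensor}.

Now let $Z\to Y$ and $Z'\to Y$ be trivial fibrations with cofibrant sources, and let $g\colon Z\to Z'$ be a map over~$Y$.
By lifting, there is a map $h\colon Z'\to Z$ over~$Y$, and there are homotopies $Z\otimes E\to Z$ from $hg$ to the identity and $Z'\otimes E\to Z'$ from $gh$ to the identity.
Hence $Rg$ is a weak equivalence.
For a trivial fibration $f\colon X\to Y$, we apply this to $g=f^c$ and obtain~(S2).
For a cofibrant object~$X$, we apply it to the map $X^c\to X$ over~$X$ and obtain~(ii).

The first half of (S3) now follows from Proposition~\ref{prop--pushout}.
The second half holds because $\Omega$ preserves filtered colimits, which are homotopy colimits in $\Cat(\V)$.
This gives the semi-model structure.

The unit $N\one$ is cofibrant.
Let $f$ and~$g$ be cofibrations with cofibrant sources.
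Their pushout product is a cofibration by Proposition~\ref{prop--prec}.
If $f$ is acyclic, then so are its tensor products with the source and the target of~$g$, by Proposition~\ref{prop--tensor}.
The pushout product is then acyclic by (S3) and 2-out-of-3.

In the situation of (iii), all precategories are cofibrant.
So we have a model structure, which is tractable and left proper.
Its cofibrations are therefore h-cofibrations, and it is h-monoidal by the pushout product axiom.
Its weak equivalences are stable under filtered colimits by (ii), again because $\Omega$ preserves filtered colimits.
\end{proof}

The $\infty$-categories $\Cat(\V)_\infty$ and $\Prec(\V)_\infty$ are the localizations of the locally cofibrant $\V$-categories and of the cofibrant precategories, respectively.
On these subcategories the tensor products preserve weak equivalences, so both localizations are symmetric monoidal.

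\begin{theorem} \label{theo--rect}
The nerve preserves and reflects weak equivalences between locally cofibrant $\V$-categories.
It induces an equivalence of symmetric monoidal $\infty$-categories
$$N\colon\Cat(\V)_\infty\xrightarrow{\ \sim\ }\Prec(\V)_\infty,$$
whose inverse is induced by~$R$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lemm--real} and~\ref{lemm--segal}, $RN$ is naturally weakly equivalent to the identity on locally cofibrant $\V$-categories.
This proves the first claim.

The cofibrant precategories form a homotopy cocomplete category of cofibrant objects.
By \cite[\S7.2, \S7.5, \S7.7]{Cisinski}, their localization is cocomplete, each of its morphisms is equivalent to the image of a map of precategories, and a functor out of it preserves colimits if it sends coproducts to coproducts and pushouts along cofibrations to pushouts.
Therefore $R\colon\Prec(\V)_\infty\to\Cat(\V)_\infty$ is conservative, and it preserves colimits by Proposition~\ref{prop--pushout}.
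Since $RN\simeq\id$, it follows that $N$ preserves colimits as well.

For a cofibrant simplicial precategory~$Y$, the image under~$R$ of its colimit in $\Prec(\V)_\infty$ is $\colim_kRY_k\simeq RY$.
Hence, by Proposition~\ref{prop--zigzag} and conservativity, all maps in \eqref{eqn--zigzag} induce equivalences on colimits in $\Prec(\V)_\infty$.
We obtain natural equivalences
$$X\simeq\colim_kN(\Omega X)_k\simeq N\colim_k(\Omega X)_k\simeq NRX.$$
So $N$ is an equivalence.
It is symmetric monoidal because it is induced by a strong symmetric monoidal functor.
\end{proof}

\begin{remark}
Theorems \ref{theo--no} and~\ref{theo--rect} are compatible because $N$ does not preserve strict pushouts.
In the notation of Lemma~\ref{lemm--EH}, the precategory $NC^2$ is weakly equivalent, but in general not isomorphic, to the coproduct of two copies of $NC^1$ under $N\one$.
So $NC^1$ does not inherit the strict pinch map of~$C^1$.
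\end{remark}

\section{Applications}
\label{sect--appl}

\subsection{Internal homs}

The existence of a derived internal hom for dg categories is a theorem of To\"en~\cite{Toen}, and for enriched $\infty$-categories it is due to Gepner and Haugseng~\cite{GH}.
Theorem~\ref{intro--yes} computes it as an ordinary right derived functor.

\begin{corollary}
Let $A$ and~$B$ be locally cofibrant $\V$-categories, and let $Y$ be a fibrant replacement of~$NB$.
Then the internal hom from $NA$ to~$Y$ in $\Prec(\V)$ represents the internal hom from $A$ to~$B$ in $\Cat(\V)_\infty$.
\end{corollary}

\begin{proof}
By Theorem~\ref{theo--model}, $NA\otimes-$ is a left Quillen functor.
By Theorem~\ref{theo--rect}, its derived functor corresponds to $A\otimes-$.
The claim follows by passing to right adjoints.
\end{proof}

Note that $A$ only has to be locally cofibrant.
For example, no replacement of~$A$ is needed if it is a dg category over a field.

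\subsection{Iterated enrichment}

We finally return to the purpose for which a monoidal model structure was sought in~\cite{PS}.

\begin{corollary} \label{coro--iterate}
Suppose that all objects of~$\V$ are cofibrant.
Put $\V_0=\V$ and $\V_{n+1}=\Prec(\V_n)$.
Then each $\V_n$ is a combinatorial symmetric monoidal model category in which all objects are cofibrant.
It contains $\Cat(\V_{n-1})$ as a full monoidal subcategory for $n\ge1$, and it presents the $\infty$-category of $\infty$-categories enriched in $(\V_{n-1})_\infty$.
\end{corollary}

\begin{proof}
Use Theorems \ref{theo--model} and~\ref{theo--rect} and (\ref{fact--haugseng}) of~\S\ref{sect--enriched}, by induction on~$n$.
\end{proof}

For simplicial sets, this recovers the cartesian model categories for $(\infty,n)$-categories of~\cite{Pellissier,Simpson}.
The corollary also applies to bases that are not cartesian.
Vector spaces over a field~$k$, with the isomorphisms as weak equivalences, give monoidal model categories of $k$-linear weak $n$-categories.
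Chain complexes over~$k$ give their differential graded counterparts, and pointed simplicial sets with the smash product give a pointed version.

\end{document}
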